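\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Defin}[Th]{Definition}
\newtheorem{Rk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newenvironment{pf}[1][Proof]{\par\noindent\underline{#1}: }{\hfill$\Box$\par\medskip}

\title{Condensation and dispersion\\ for the coagulation-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behaviour of a cloud of finite mass under Smoluchowski's coagulation-diffusion system in $\R^N$. For a kernel of degree $a$ and diffusivities $n^{-b}$, a scaling argument of Yaghouti, Rezakhanlou and Hammond suggests that the mass can escape to infinite sizes when $a+b\ge1$. For $N\ge3$ we prove that this happens for all concentrated data if $a+b>1$, and never if $a+b\le1$. For $N\le2$ all the mass escapes; it stays localized in space if $a+b>1$ and disperses if $a+b<1$. We also find the order of the typical cluster size below the threshold, and the universal asymptotic profile of Brownian coagulation in the plane. The main tool is a weighted estimate in which the dissipation due to coagulation absorbs the diffusion.
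\end{abstract}

\section{Introduction}

Aerosols and colloids consist of clusters which move at random and stick together when they meet. In a large and well mixed container, the positions can be forgotten, and the clusters grow forever. A cloud released in an unbounded medium is different. Diffusion dilutes the cloud and so slows down coagulation, while coagulation produces heavy clusters and so slows down diffusion. This paper determines which effect prevails. We first recall the equations and the earlier results, and then state our theorems.

\subsection{The homogeneous model}

Let $f_n\ge0$ be the concentration of clusters of size $n\ge1$, and let $K_{n,m}=K_{m,n}\ge0$ be the rate of the reaction $\{n\}+\{m\}\to\{n+m\}$. Smoluchowski's equation \cite{Smol} is $\partial_tf_n=Q_n$, where
$$Q_n=Q_n^+-Q_n^-,\qquad Q_n^+=\frac12\sum_{m<n}K_{m,n-m}f_mf_{n-m},\qquad Q_n^-=f_n\sum_{m\ge1}K_{n,m}f_m .$$
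The mass $\sum nf_n$ is formally conserved. For the usual kernels of degree larger than one, part of it is lost in finite time to clusters of infinite size. This is called gelation \cite{EMP,Fou}. For the constant kernel, solutions of finite mass approach an exponential self-similar profile \cite{MP}.

\subsection{Diffusive models}

If a cluster of size $n$ has diffusivity $d_n$, the model becomes
\begin{equation}\label{CD}
\partial_tf_n-d_n\Delta f_n=Q_n,\qquad t>0,\quad x\in\R^N,\qquad f_n(0)=f_n^0 .
\end{equation}
Hammond and Rezakhanlou derived it from systems of Brownian particles \cite{HR1,HR2}. Existence on bounded domains is treated in \cite{Wr,LM}. Moment bounds, uniqueness and mass conservation are proved in \cite{HR3} when $K_{n,m}=o((n+m)(d_n+d_m))$ and the data have enough moments. For the basic example
\begin{equation}\label{model}
K_{n,m}=n^a+m^a,\qquad d_n=n^{-b},
\end{equation}
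with $a,b>0$, this is the range $a+b<1$. Another approach to mass conservation, by duality, was introduced in \cite{CDF}. Bouton \cite{Bou} recently reached the rate $K_{n,m}\le C(n+m)$ on bounded domains of dimension at most two, for diffusivities bounded from below. Special solutions are also known: gelling ones in \cite{HVW}, and self-similar ones in \cite{HeRo}, where the system reduces to a scalar equation.

The exponent $a+b$ also appears in the appendix of \cite{YRH}, in a scaling analysis of the equation with continuous sizes. The conclusion there is that, for $a+b\ge1$, scaling permits a blow-up in the size variable, in the form of arbitrarily heavy clusters at late times. The mechanism can be seen on a cloud of mass $M$ and radius $R$ made of clusters of size $n$. The size doubles in a time $n^{1-a}R^N/M$. During this time, the squared displacement of a cluster, divided by $R^2$, is of order
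\begin{equation}\label{heur}
R^{N-2}n^{1-a-b}/M .
\end{equation}
These numbers are summable over dyadic $n$ exactly when $a+b>1$. The cloud may then freeze before it can spread. We know of no proof that this occurs, and of no description of the large-time behaviour of general finite-mass solutions of (\ref{CD}) with size-dependent diffusion.

\subsection{Assumptions, results and outline of the paper}

Throughout the paper we assume that, for some $b\ge0$,
\begin{equation}\label{D}
d_{n+1}\le d_n,\qquad c\,n^{-b}\le d_n\le C\,n^{-b},
\end{equation}
and that the initial data satisfy
$$f_n^0\ge0,\qquad \rho^0:=\sum_n nf_n^0\in L^1\cap L^\infty(\R^N),\qquad M:=\int\rho^0>0 .$$
We use two conditions on the kernel. The second one only concerns clusters of comparable sizes:
\begin{align}
K_{n,m}&\le C\,(n+m)^\sigma(d_n+d_m)&&\text{for all }n,m,\tag{$U_\sigma$}\\
K_{n,m}&\ge c\,n^\sigma d_n&&\text{for }n\le m\le2n.\tag{$L_\sigma$}
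\end{align}

\begin{Rk}
Example (\ref{model}), with any real $a$, satisfies $(L_{a+b})$ and $(U_{\max(a+b,0)})$. Smoluchowski's Brownian coefficients in $\R^3$, namely $d_n=n^{-1/3}$ and $K_{n,m}=(n^{1/3}+m^{1/3})(d_n+d_m)$, satisfy both conditions with $\sigma=1/3$.
\end{Rk}

Let $H_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $S_tg=H_t*g$. For a solution $f$ (see Definition \ref{def}) and a real number $L\ge1$, we set
$$\rho=\sum_n nf_n,\qquad p=\sum_n nd_nf_n,\qquad F_L=\sum_{n<L}nf_n,\qquad \nu_n=\int f_n\,dx,\qquad M_L=\int F_L\,dx .$$
We shall see that $M_L(t)$ is nonincreasing in $t$ and that $c_n:=\lim_{t\to\infty}\nu_n(t)$ exists. We call
$$M_*:=M-\sum_n nc_n\in[0,M]$$
the \emph{condensed mass}. It is the mass that reaches infinite size, in finite or infinite time. To locate it, we introduce
$$\mu_t:=\rho^0+\Delta\int_0^tp(\tau)\,d\tau .$$
This is a nonnegative measure of mass $M$. It equals $\rho(t)\,dx$ as long as there is no gelation, and in general it is the sum of $\rho(t)\,dx$ and of the gel, regarded as immobile. Our main result is the following.

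\begin{Th}\label{main}
Let $f$ be any solution of (\ref{CD}).

(i) Let $N\ge3$ and assume $(U_1)$. Then the mass is conserved, $M_*=0$, and
$$\sum_n n\,\|f_n(t)-c_nH_{d_nt}\|_{L^1}\longrightarrow0\qquad\text{as }t\to\infty .$$

(ii) Let $N\ge1$ and assume $(L_\sigma)$ with $\sigma>1$. Then $\mu_t$ converges vaguely to a measure $\mu_\infty$ as $t\to\infty$. For every ball $B$ of radius $R$,
\begin{equation}\label{cond}
M_*\ \ge\ \mu_\infty(\R^N)\ \ge\ M(B)-C\sqrt{M(B)R^{N-2}},\qquad M(B):=\int_B\rho^0,
\end{equation}
where $C$ depends only on $N$ and on the coefficients.

(iii) Let $N\le2$ and $K_{n,n}>0$ for all $n$. Then $M_*=M$. If $(L_\sigma)$ holds with $\sigma>1$, then moreover $\mu_\infty(\R^N)=M$.
\end{Th}

For (\ref{model}) in dimension $N\ge3$, condensation is thus possible if and only if $a+b>1$. In that case, the condensed fraction $M_*/M$ for the data $\lambda f^0$ tends to $1$ as $\lambda\to\infty$. The value $a+b=1$, which scaling allows, gives no condensation. Part (i) is a short consequence of an $L^2$ estimate of the type used in \cite{HR3,CDF}; the main point is the converse (ii)--(iii).

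The phenomenon envisaged in \cite{YRH} takes place at infinite time. The next result shows that condensation does occur without any gelation, in every dimension.

\begin{Th}\label{nogel}
Every solution satisfies $\int\rho(t)=M$ for all $t<\infty$ in each of the following cases.

(a) For some $\beta\in[0,1)$ and all $n,m$,
\begin{equation}\label{struct}
K_{n,m}\le C\,\frac{\max(n,m)^\beta}{\min(n,m)},\qquad (n+m)^\beta K_{n,m}\le m^\beta K_{n,n+m}+n^\beta K_{m,n+m}.
\end{equation}

(b) $N=1$ and $K_{n,m}\le C(n+m)^a$, with $a\ge0$ and $a+b/2\le1$.
\end{Th}

\begin{Rk}
Case (a) contains the kernels $\max(n,m)^{1+a}/\min(n,m)$ for $-1\le a<0$, and $n^a+m^a$ for $a\le-1$. They satisfy $(L_{a+b})$, so Theorem \ref{main}(ii) applies to them when $b>1-a$. Case (b) contains (\ref{model}) with $a\ge0$ and $1-b<a\le1-b/2$. For $\beta=0$, the second inequality in (\ref{struct}) is the structure condition of Mischler and Rodriguez Ricard \cite{MR}, under which the loss term absorbs the gain term in $L^p$ estimates; see also \cite{Bro} for the kinetic setting.
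\end{Rk}

Below the threshold, we determine the typical size of the clusters.

\begin{Th}\label{growth}
Assume $(U_\sigma)$ and $(L_\sigma)$ with $0\le\sigma<1$.

(i) Let $N\le2$ and $\int|x|\rho^0<\infty$. Put $s(t)=t^{1/(2-2\sigma+b)}$ if $N=1$, and $s(t)=(\log t)^{1/(1-\sigma)}$ if $N=2$. Then the mass is conserved, $\rho(t)\to0$ in $L^1_{loc}(\R^N)$, and for all $A\ge1$,
$$\limsup_{t\to\infty}\Big(M-\sum_{s(t)/A\le n<As(t)}n\nu_n(t)\Big)\le CA^{\sigma-1}.$$

(ii) Let $N\ge3$. Let $c_n^\lambda$ be the limits for a solution with data $\lambda f^0$, and put $s=\lambda^{1/(1-\sigma)}$. Then
$$\lim_{A\to\infty}\ \liminf_{\lambda\to\infty}\ \frac1{\lambda M}\sum_{s/A\le n<As}nc_n^\lambda=1 .$$
\end{Th}

For Brownian coagulation in $\R^3$, a cloud of concentration $\lambda$ therefore ends up as freely diffusing clusters of size of order $\lambda^{3/2}$. In the plane, the Brownian kernel is $\kappa(d_n+d_m)$; the value $\kappa=2\pi$ is the limit of fast microscopic reaction in \cite{HR2}. In this case we obtain the full asymptotic profile.

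\begin{Th}\label{plane}
Let $N=2$, $K_{n,m}=\kappa(d_n+d_m)$ with $\kappa>0$, and $\int|x|\rho^0<\infty$. Put $\cN=\sum_n\nu_n$ and $s(t)=\kappa M\log t/(8\pi)$. As $t\to\infty$,
$$\cN(t)\sim\frac{8\pi}{\kappa\log t},\qquad \frac1{\cN(t)}\sum_n\nu_n(t)\,\delta_{n/s(t)}\rightharpoonup e^{-y}\mathbf 1_{y>0}\,dy,$$
$$\sum_n n\,\|f_n(t)-\nu_n(t)H_{d_nt}\|_{L^1}\longrightarrow0 .$$
\end{Th}

The first two limits do not depend on the diffusivities. The logarithm is the one found for the scalar equation $\partial_tu=\Delta u-u^2$ in \cite{GV}.

Some questions are not answered here. Outside Theorem \ref{nogel}, we do not decide whether the condensation in Theorem \ref{main}(ii) starts in finite time. We do not treat dilute data when $N\ge3$ and $\sigma>1$, nor the spatial behaviour when $N\le2$ and $\sigma=1$.

Section 2 contains the \textit{a priori} estimates, which limit the growth of the clusters and give Theorem \ref{nogel}. In Section 3 we prove a trapping estimate and deduce Theorem \ref{main}. Its proof combines the dyadic decomposition used for gelation \cite{EMP,Fou} with the test function method \cite{MiPo}. The new ingredient is that each size class receives its own time cutoff, and that these cutoffs are ordered in the way required by the coagulation term. Section 4 is devoted to Theorems \ref{growth} and \ref{plane}.

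\subsection{Notion of solution}

\begin{Defin}\label{def}
A solution of (\ref{CD}) is a sequence of nonnegative functions $f_n\in C([0,\infty),L^1(\R^N))$ such that $Q_n^\pm\in L^1((0,T)\times\R^N)$ for all $n$ and $T$, and
\begin{equation}\label{duh}
f_n(t)=S_{d_nt}f_n^0+\int_0^tS_{d_n(t-\tau)}Q_n(\tau)\,d\tau .
\end{equation}
\end{Defin}

Since $Q_n^+$ involves only $f_1,\dots,f_{n-1}$, an induction shows that each $f_n$ is bounded on $[0,T]\times\R^N$.

\begin{Rk}
Our theorems apply to all solutions, and uniqueness is not needed. Solutions exist whenever $K_{n,m}/m\to0$ as $m\to\infty$ for each $n$, in particular for (\ref{model}) with $a<1$ and under (\ref{struct}). The argument of \cite{Wr} carries over to $\R^N$, as follows. Replace $K_{n,m}$ by $K_{n,m}\mathbf 1_{n+m\le L}$ and keep the first $L$ equations. The mass and the above induction bound each $f_n$ in $L^\infty(0,T;L^1\cap L^\infty)$, and $Q_n^\pm$ in $L^\infty(0,T;L^1)$, uniformly in $L$. By compactness of the heat operator, a subsequence converges almost everywhere. The tails of the loss terms are uniformly small, since $\int f_n\sum_{m>k}K_{n,m}f_m\le M\|f_n\|_\infty\sup_{m>k}K_{n,m}/m$. So one can pass to the limit.
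\end{Rk}

\section{\textit{A priori} estimates}

We measure the mass carried beyond the size $L$ by
$$T_L(t):=M-\sum_n n\,(1-n/L)_+\,\nu_n(t)\ \ge\ M-M_L(t).$$
Note that $T_L(0)=\sum_n n\min(1,n/L)\nu_n(0)\to0$ as $L\to\infty$. We also set
$$I(t):=\int_0^t\!\!\int\rho\,p\,dx\,d\tau .$$
The goal of this section is the following bound.

\begin{Prop}\label{flux}
Assume $(U_\sigma)$ with $0\le\sigma\le1$. Then
\begin{equation}\label{TL}
T_L(t)\le T_L(0)+CL^{\sigma-1}I(t),
\end{equation}
with $C$ independent of the data. If $I(t)<\infty$ for some $t\in(0,\infty]$, then $\sup_{\tau<t}T_L(\tau)\to0$ as $L\to\infty$. Finally, $I(t)<\infty$ for every finite $t$, and for $N\ge3$,
\begin{equation}\label{energy}
I(\infty)\le\tfrac12\|\rho^0\|^2_{\dot H^{-1}}<\infty .
\end{equation}
\end{Prop}

\subsection{Basic estimates}

We call a sequence of functions $\zeta_n(t,x)$ \emph{regular} if they are $C^1$ in $t$ and $C^2$ in $x$, and if they and these derivatives are bounded uniformly in $n$ on bounded time intervals.

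\begin{Lemma}\label{weak}
We have $\int\rho(t)\le M$. If $(\zeta_n)$ is regular and $\zeta_n\ge\zeta_{n+1}\ge0$, then for $t\ge t_0\ge0$,
\begin{equation}\label{fund}
\Big[\sum_n\int n\zeta_nf_n\Big]_{t_0}^t+\int_{t_0}^t\!\!\int\sum_{n,m}n(\zeta_n-\zeta_{n+m})K_{n,m}f_nf_m\le\int_{t_0}^t\!\!\int\sum_n nf_n(\partial_t+d_n\Delta)\zeta_n .
\end{equation}
Equality holds if $\zeta_n=0$ for large $n$.
\end{Lemma}

\begin{pf}
Suppose first that $\zeta_n=0$ for large $n$. We test the $n$-th equation with $n\zeta_n$ and sum. By symmetry of $K$,
$$\sum_n n\zeta_nQ_n=\frac12\sum_{n,m}\big((n+m)\zeta_{n+m}-n\zeta_n-m\zeta_m\big)K_{n,m}f_nf_m=-\sum_{n,m}n(\zeta_n-\zeta_{n+m})K_{n,m}f_nf_m .$$
This gives the equality. The choice $\zeta_n=\mathbf 1_{n<L}$ shows that $M_L$ is nonincreasing, and so $\int\rho(t)\le M$. In general, we apply the equality to $\zeta_n\mathbf 1_{n<L}$ and let $L\to\infty$. We use Fatou's lemma for the quadratic term, which is nonnegative, and dominated convergence for the others.
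\end{pf}

\begin{Lemma}\label{basic}
(i) We have $\sum_n\int_0^\infty\!\int(Q_n^++Q_n^-)\le3M$. The limits $c_n$ exist, and $f_n(t)-c_nH_{d_nt}\to0$ in $L^1(\R^N)$. In particular, $F_L(t)\to0$ in $L^1_{loc}$ for each $L$.

(ii) Both $\mu_t$ and $\gamma_t:=\mu_t-\rho(t)\,dx$ are nonnegative measures, and $\mu_t(\R^N)=M$.

(iii) We have $\int|x|\rho(t)\le\int|x|\rho^0+CM\sqrt t$.
\end{Lemma}

\begin{pf}
(i) With $\zeta_n=1/n$, inequality (\ref{fund}) gives $\frac12\int_0^\infty\!\int\sum K_{n,m}f_nf_m\le M$, which is the first claim. For $g\in L^1$ and fixed $\tau$, $S_{d_n(t-\tau)}g-(\int g)H_{d_nt}$ tends to $0$ in $L^1$. The rest follows from (\ref{duh}) by dominated convergence.

(ii) Taking $\zeta_n=\varphi(x)\ge0$ with $\varphi\in C_c^\infty$ in (\ref{fund}) gives $\mu_t\ge\rho(t)$ in the sense of distributions. Since $\int_0^tp\in L^1$, testing $\mu_t$ with $\varphi(x/R)$, where $\varphi(0)=1$ and $R\to\infty$, gives its mass.

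(iii) Fix $t>0$ and take $\zeta_n=R(1-e^{-h/R})$ with $h(x)=(t+|x|^2)^{1/2}$. Then $\Delta\zeta_n\le N/\sqrt t$. We apply (\ref{fund}) and let $R\to\infty$.
\end{pf}

\subsection{$L^\infty$ and $L^2$ bounds}

The next lemma is a form of the comparison principle of \cite{HR3}.

\begin{Lemma}\label{point}
Let $\alpha\ge N/2$, $k\in\{0,1\}$ and $t>t_0\ge0$. For almost every $x$,
$$\sum_n n^kd_n^\alpha f_n(t,x)\le\frac{\sum_n n^kd_n^{\alpha-N/2}\nu_n(t_0)}{(4\pi(t-t_0))^{N/2}},\qquad \sum_n nd_n^\alpha f_n(t,x)\le d_1^\alpha\|\rho^0\|_\infty .$$
\end{Lemma}

\begin{pf}
The function $D\mapsto D^\alpha H_{D\tau}(x)$ is nondecreasing. Hence, for $0\le\varphi\in C_c^\infty$, the sequence $\zeta_n(\tau)=n^{k-1}d_n^\alpha S_{d_n(t-\tau)}\varphi$ is nonincreasing in $n$. It satisfies $(\partial_\tau+d_n\Delta)\zeta_n=0$, so (\ref{fund}) gives
$$\sum_n n^kd_n^\alpha\int\varphi f_n(t)\le\sum_n n^k\int f_n(t_0)\,d_n^\alpha S_{d_n(t-t_0)}\varphi .$$
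The first bound follows from $\|S_\tau\varphi\|_\infty\le(4\pi\tau)^{-N/2}\|\varphi\|_1$. For the second, we take $t_0=0$ and use $d_n^\alpha S_{d_nt}\varphi\le d_1^\alpha S_{d_1t}\varphi$.
\end{pf}

We now give the duality estimate \cite{PS,HR3,CDF}, in a form valid for all solutions.

\begin{Lemma}\label{dual}
Inequality (\ref{energy}) holds for $N\ge3$.
\end{Lemma}

\begin{pf}
Let $w=\int_0^tp$, and denote a mollification in $x$ by the exponent $\eps$. By Lemma \ref{basic}(ii), $\rho^\eps\le\rho^{0,\eps}+\Delta w^\eps$. We multiply by $p^\eps=\partial_tw^\eps\ge0$ and integrate:
$$\int_0^t\!\!\int\rho^\eps p^\eps\le\int\rho^{0,\eps}w^\eps(t)-\frac12\int|\nabla w^\eps(t)|^2\le\frac12\|\rho^0\|_{\dot H^{-1}}^2 .$$
The last norm is finite because $\rho^0\in L^{2N/(N+2)}$. Fatou's lemma concludes.
\end{pf}

\begin{Lemma}\label{max}
Under (\ref{struct}), we have $n^\beta f_n\le A:=\|\rho^0\|_\infty$ for all $n$.
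\end{Lemma}

\begin{pf}
We argue by induction on $n$. The function $V=\sum_{m<n}K_{m,n}f_m$ is bounded by a constant $\bar V$, and $Q_n^-\ge Vf_n$. By (\ref{struct}) and the symmetry $m\leftrightarrow n-m$,
$$n^\beta Q_n^+\le\sum_{m<n}K_{m,n}f_m\,(n-m)^\beta f_{n-m}\le AV .$$
So $g=n^\beta f_n-A$ satisfies $(\partial_t-d_n\Delta+\bar V)g\le(\bar V-V)g\le\bar Vg_+$, and $g(0)\le0$. Duhamel's formula gives $\|g_+(t)\|_\infty\le\bar V\int_0^t\|g_+\|_\infty$. Hence $g_+=0$.
\end{pf}

\subsection{Transfer of mass to large sizes}

The equality in (\ref{fund}), with $\zeta_n=(1-n/L)_+$, gives
\begin{equation}\label{fl}
T_L(t)\le T_L(0)+\int_0^t\!\!\int\sum_{n<L}\sum_m n\min(1,m/L)\,K_{n,m}f_nf_m .
\end{equation}

\begin{pf}[Proof of Proposition \ref{flux}]
For $n<L$ we have $n+m\le2\max(m,L)$. By $(U_\sigma)$, the sum in (\ref{fl}) is therefore at most
$$C\sum_{n,m}\frac{(n+m)^\sigma\mathbf 1_{n<L}}{\max(m,L)}\,nm(d_n+d_m)f_nf_m .$$
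The fraction is at most $2L^{\sigma-1}$, and it tends to $0$ for fixed $n,m$. Since $\sum nm(d_n+d_m)f_nf_m=2\rho p$, we obtain (\ref{TL}), and the second claim follows by dominated convergence. For $N\le2$, Lemma \ref{point} with $\alpha=1$ shows that $p$ is bounded, so $I(t)<\infty$ for finite $t$. For $N\ge3$ we use Lemma \ref{dual}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{nogel}]
In both cases,
\begin{equation}\label{lin}
\sum_{m\le n}mK_{n,m}f_m\le Cn\qquad\text{for all }n .
\end{equation}
Indeed, in case (a) the sum is at most $Cn^\beta\sum_{m\le n}m^{-\beta}$, by Lemma \ref{max}. In case (b) it is at most $Cn^ad_n^{-1/2}\sum_m md_m^{1/2}f_m\le Cn^{a+b/2}$, by Lemma \ref{point} with $\alpha=1/2$.

We split the sum in (\ref{fl}) into the parts $n\le m$ and $m<n$, and apply (\ref{lin}) to the sum over the smaller index. This gives
$$T_L(t)\le T_L(0)+C\int_0^t\sum_n n\min(1,n/L)\,\nu_n(\tau)\,d\tau .$$
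The right side tends to $0$ by dominated convergence, while $T_L(t)\ge M-\int\rho(t)$.
\end{pf}

\section{A trapping result}

Theorem \ref{main} rests on the following estimate, which makes (\ref{heur}) rigorous. Its error term is uniform in time and does not depend on the solution.

\begin{Th}\label{trap}
Assume $(L_\sigma)$ with $\sigma>1$. Let $\varphi\in C_c^\infty(\R^N)$ with $0\le\varphi\le1$. There is a constant $C_\varphi$ such that, for all $x_0\in\R^N$, $R>0$, $\delta\in(0,1)$, integers $J\ge0$ and times $t\ge t_0\ge0$, the function $\Phi(x)=\varphi((x-x_0)/R)^4$ satisfies
$$\int\Phi\,d\mu_t\ge(1-\delta)\Big(\int\Phi\,d\mu_{t_0}-\int\Phi F_{2^J}(t_0)\Big)-\frac{C_\varphi}{\delta}\,R^{N-2}\,2^{J(1-\sigma)} .$$
\end{Th}

\subsection{Absorption of the diffusion}

For $j\ge0$, let $I_j=\{2^j\le n<2^{j+1}\}$ and $u_j=\sum_{n\in I_j}nf_n$.

\begin{Lemma}\label{abs}
Assume $(L_\sigma)$ for some real $\sigma$. Let $\Phi\in C_c^\infty(\R^N)$, and let $(\xi_j)_{j\ge0}$ be a regular sequence with $\xi_j\le\xi_{j+1}\le\Phi$. Put
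$$\cF(t)=\int\Phi\,d\gamma_t+\sum_j\int\xi_j(t)u_j(t),\qquad E_j=|\partial_t\xi_j|+2^{-jb}|\Delta\xi_j| .$$
Then, with the convention $0/0=0$,
\begin{equation}\label{young}
\cF(t)\ge\cF(t_0)-C\sum_j2^{j(1+b-\sigma)}\int_{t_0}^t\!\!\int\frac{E_j^2}{\xi_{j+1}-\xi_j},
\end{equation}
where $C$ depends only on the coefficients.
\end{Lemma}

\begin{pf}
Put $\zeta_n=\Phi-\xi_j$ for $n\in I_j$, so that $\cF=\int\Phi\,d\mu_t-\sum_n\int n\zeta_nf_n$. By definition of $\mu_t$,
$$\int\Phi\,d\mu_t-\int\Phi\,d\mu_{t_0}=\int_{t_0}^t\!\!\int p\,\Delta\Phi .$$
We subtract (\ref{fund}) from this identity. The terms containing $\Delta\Phi$ cancel, and $d_n\le C2^{-jb}$ on $I_j$. Hence
$$\cF(t)-\cF(t_0)\ge\int_{t_0}^t\!\!\int\Big(\sum_{n,m}n(\zeta_n-\zeta_{n+m})K_{n,m}f_nf_m-C\sum_jE_ju_j\Big).$$
All the terms of the double sum are nonnegative, and we keep only those for which $n$ and $m$ lie in the same class $I_j$. For them, $n+m\ge2^{j+1}$, so $\zeta_n-\zeta_{n+m}\ge\xi_{j+1}-\xi_j$. Moreover $K_{n,m}\ge c2^{j(\sigma-b)}$, and $\sum_{m\in I_j}f_m\ge2^{-j-1}u_j$. The integrand is therefore at least
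$$\sum_j\Big(c\,2^{j(\sigma-b-1)}(\xi_{j+1}-\xi_j)\,u_j^2-CE_ju_j\Big).$$
Young's inequality, applied to each term, gives (\ref{young}).
\end{pf}

\subsection{Choice of the test functions}

\begin{pf}[Proof of Theorem \ref{trap}]
Let $\eta$ be a smooth nonincreasing function on $[0,\infty)$, with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$. Let $\eps=(\sigma-1)/2$. We set $\xi_j=0$ for $j<J$, and for $j\ge J$,
$$\xi_j=\theta_j\,\Phi(x)\,\eta_j(t)^2,\qquad \theta_j=1-\delta\,2^{-\eps(j-J)},\qquad \eta_j(t)=\eta\Big(\frac{t-t_0}{2^{jb}R^2}\Big).$$
Each class is thus followed only during the time it needs to diffuse over a distance $R$. Heavier classes are followed longer, so $\eta_{j+1}\ge\eta_j$. For $j\ge J$ this gives
$$\xi_{j+1}-\xi_j\ge c\,\delta\,2^{-\eps(j-J)}\,\Phi\,\eta_j^2,\qquad E_j\le C_\varphi\,2^{-jb}R^{-2}\,\Phi^{1/2}\eta_j .$$
The set where $t\ge t_0$ and $\Phi\eta_j\ne0$ has measure at most $C_\varphi R^{N+2}2^{jb}$. The $j$-th term of the sum in (\ref{young}) is therefore at most
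$$C_\varphi\,2^{j(1+b-\sigma)}\cdot\frac{2^{-2jb}R^{-4}}{\delta\,2^{-\eps(j-J)}}\cdot R^{N+2}2^{jb}=\frac{C_\varphi}{\delta}\,R^{N-2}\,2^{J(1-\sigma)}\,2^{-\eps(j-J)} .$$
These numbers are summable, and the terms with $j<J$ vanish. It remains to note that
$$\cF(t)\le\int\Phi\,d\mu_t,\qquad \cF(t_0)\ge(1-\delta)\Big(\int\Phi\,d\mu_{t_0}-\int\Phi F_{2^J}(t_0)\Big).$$
\end{pf}

\subsection{End of the proof of Theorem \ref{main}}

\begin{pf}[Proof of (i)]
By Proposition \ref{flux}, $\sup_t(M-M_L(t))\to0$ as $L\to\infty$. So the mass is conserved and $M_*=0$. In the sum to be estimated, the terms with $n\ge L$ contribute at most $M-M_L(t)+\sum_{n\ge L}nc_n$, which is small uniformly in $t$. Each of the other terms tends to $0$ by Lemma \ref{basic}(i).
\end{pf}

\begin{pf}[Proof of (ii)]
We apply Theorem \ref{trap} with $\Phi=\varphi^4$. We let $t\to\infty$, and then $t_0\to\infty$. Since $F_{2^J}(t_0)\to0$ locally, we get
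$$\liminf_{t\to\infty}\int\Phi\,d\mu_t\ge(1-\delta)\limsup_{t\to\infty}\int\Phi\,d\mu_t-\frac{C_\varphi}\delta\,2^{J(1-\sigma)} .$$
Letting $J\to\infty$, and then $\delta\to0$, shows that $\int\varphi^4d\mu_t$ converges. The functions $\varphi^4$ span a dense subspace of $C_0(\R^N)$, so $\mu_t$ has a vague limit $\mu_\infty$.

If $\psi\in C_c(\R^N)$ and $0\le\psi\le1$, then $\int\psi\,d\mu_t\le\int\psi F_L(t)+M-M_L(t)$. Letting $t\to\infty$, and then $L\to\infty$, gives $\mu_\infty(\R^N)\le M_*$.

Now fix $\varphi$ equal to $1$ on the unit ball. Theorem \ref{trap} with $t_0=0$ and $J=0$, for which $F_1=0$, gives
$$\mu_\infty(\R^N)\ge(1-\delta)M(B)-CR^{N-2}/\delta .$$
If $CR^{N-2}<M(B)$, we choose $\delta^2=CR^{N-2}/M(B)$ and obtain (\ref{cond}) with the constant $2\sqrt C$. Otherwise this lower bound is trivial.
\end{pf}

\begin{pf}[Proof of (iii)]
Suppose that $c_n>0$ for some $n$. By Lemma \ref{basic}(i), $\int_{|x|\le\sqrt t}f_n(t)$ is bounded from below for large $t$. Hence $\int f_n(t)^2\ge c\,t^{-N/2}$, which is not integrable in time for $N\le2$. This contradicts $K_{n,n}f_n^2\le Q_n^-\in L^1((0,\infty)\times\R^N)$. So all the $c_n$ vanish, and $M_*=M$.

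Assume now $(L_\sigma)$ with $\sigma>1$, and let $\delta\in(0,1)$. We choose successively $J$ with $2^{J(1-\sigma)}\le\delta^2$, then $t_0$ with $M_{2^J}(t_0)\le\delta$, and finally $R\ge1$ with $\mu_{t_0}(\{|x|<R\})\ge M-\delta$. Since $R^{N-2}\le1$, Theorem \ref{trap}, with $\varphi$ as above, gives
$$\mu_\infty(\R^N)\ge(1-\delta)(M-2\delta)-C\delta .$$
We let $\delta\to0$.
\end{pf}

\section{Growth laws below the threshold}

\subsection{Depletion of the small clusters}

For $\sigma<1$, Lemma \ref{abs} gives a lower bound for the sizes.

\begin{Lemma}\label{small}
Assume $(L_\sigma)$ with $\sigma<1$. Let $L\ge1$, $R>0$, $R_1\ge2R$ and $\Lambda=\log(R_1/R)$. For $t\ge R_1^2L^b$,
$$M_L(t)\le2\int_{|x|>R}\rho^0+\frac{CL^{1-\sigma}}{\Lambda^2}\int_R^{R_1}y^{N-3}\,dy,$$
where $C$ depends only on $N$ and on the coefficients.
\end{Lemma}

\begin{pf}
Let $2^J\le L<2^{J+1}$ and $\eps=(1-\sigma)/2$. Fix a smooth nondecreasing function $\chi_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi(r)=\chi_0(\log(r/R^2)/2\Lambda)$, with $\chi(0)=0$. Then $r|\chi'|+r^2|\chi''|\le C/\Lambda$, and $\chi'$ vanishes outside $[R^2,R_1^2]$. We apply Lemma \ref{abs} with $\Phi=0$, $t_0=0$, $\xi_j=0$ for $j>J$, and for $j\le J$,
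$$\xi_j=-\theta_j\,\chi(r_j)^4,\qquad \theta_j=2-2^{-\eps(J-j)},\qquad r_j=|x|^2+2^{-jb}\tau,$$
where $\tau$ is the time variable. Both $\theta_j$ and $r_j$ are nonincreasing in $j$, and $\theta_J=1$. Hence, for $j\le J$,
$$\xi_{j+1}-\xi_j\ge c\,2^{-\eps(J-j)}\chi(r_j)^4,\qquad E_j\le\frac{C\,2^{-jb}\chi(r_j)^2}{\Lambda\,r_j}\,\mathbf 1_{R^2\le r_j\le R_1^2}.$$
By parabolic scaling, the integral of $r_j^{-2}$ over $\{\tau>0,\ R^2\le r_j\le R_1^2\}$ equals $C_N2^{jb}\int_R^{R_1}y^{N-3}dy$. The sum in (\ref{young}) is thus at most
$$\frac{C}{\Lambda^2}\int_R^{R_1}y^{N-3}dy\ \sum_{j\le J}2^{j(1-\sigma)}2^{\eps(J-j)}\le\frac{CL^{1-\sigma}}{\Lambda^2}\int_R^{R_1}y^{N-3}dy .$$
Finally, $-\cF(0)\le2\int_{|x|>R}\rho^0$. At time $t\ge R_1^2L^b$ we have $\chi(r_j)=1$ for all $j\le J$, so $-\cF(t)\ge M_L(t)$.
\end{pf}

\subsection{The typical size}

From now on, constants may depend on $f^0$.

\begin{pf}[Proof of Theorem \ref{growth}(i)]
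The mass is conserved by Proposition \ref{flux}. We first bound $M_L$ and $p$, using $\int_{|x|>R}\rho^0\le C/R$.

For $N=1$, we take $R_1=2R=(tL^{-b})^{1/2}$ in Lemma \ref{small}. Since $s(t)^{1-\sigma+b/2}=t^{1/2}$, we get
\begin{equation}\label{s1}
M_L(t)\le C\,(L/s(t))^{1-\sigma+b/2}\qquad\text{for all }L\ge1,\ t>0 .
\end{equation}
Summing over the dyadic classes below $s=s(t)$, we deduce
$$\sum_nd_n^{1/2}n\nu_n(t)\le Cs^{-b/2}+C\sum_{2^j<s}2^{-jb/2}(2^j/s)^{1-\sigma+b/2}\le Cs^{-b/2}.$$
Lemma \ref{point}, with $\alpha=1$ and $t_0=t/2$, then gives $\|p(t)\|_\infty\le Ct^{-1/2}s^{-b/2}=Cs^{1-\sigma}/t$.

For $N=2$, we take $R=t^{1/8}$ and $R_1=t^{1/4}$. For large $t$,
\begin{equation}\label{s2}
M_L(t)\le Ct^{-1/8}+CL^{1-\sigma}/\log t\qquad\text{whenever }L\ge1,\ L^b\le t^{1/2}.
\end{equation}
Lemma \ref{point} gives $\|p(t)\|_\infty\le C/(1+t)$.

In both cases $I(t)\le M\int_0^t\|p\|_\infty\le Cs(t)^{1-\sigma}$ for large $t$. By (\ref{TL}),
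$$M-M_{As(t)}(t)\le o(1)+CA^{\sigma-1},$$
while (\ref{s1}) and (\ref{s2}) give $M_{s(t)/A}(t)\le o(1)+CA^{\sigma-1}$. This proves the estimate on the sizes.

Finally, $F_{As}(t)\le C(As)^b\|p(t)\|_\infty$. This is $O(s^{\sigma-1})$ if $N=1$, and $O(s^b/t)$ if $N=2$. So $F_{As}(t)\to0$ uniformly for each $A$, and the remaining mass is at most $o(1)+CA^{\sigma-1}$. Hence $\rho(t)\to0$ in $L^1_{loc}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{growth}(ii)]
For the data $\lambda f^0$, (\ref{energy}) gives $I(\infty)\le C\lambda^2$. We use (\ref{TL}) with $L=As$, and Lemma \ref{small} with $L=s/A$ and $R_1=2R$. Letting $t\to\infty$ and dividing by $\lambda$, we get
$$\frac1\lambda\sum_{n\ge As}nc_n^\lambda\le\underset{\lambda\to\infty}{o(1)}+CA^{\sigma-1},\qquad \frac1\lambda\sum_{n<s/A}nc_n^\lambda\le2\int_{|x|>R}\rho^0+CR^{N-2}A^{\sigma-1}.$$
Moreover $\sum nc_n^\lambda=\lambda M$, by Theorem \ref{main}(i). We let $\lambda$, $A$ and $R$ tend to infinity, in this order.
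\end{pf}

\subsection{Brownian coagulation in the plane}

We now work under the assumptions of Theorem \ref{plane}. Theorem \ref{growth}(i) applies with $\sigma=0$. For large $t$ we write
$$\ell=\log\log t,\qquad \omega=\ell/\log t,\qquad L=(\log t)^3,\qquad t'=t\,L^{-b-2}.$$
The idea is that few clusters collide between $t'$ and $t$, while the cloud at time $t'$ is almost a point at the scale of diffusion up to time $t$.

\begin{Lemma}\label{rare}
For large $t$, we have $c/\log t\le\cN(t)\le C\omega$. For $\tau\in[t',t]$,
\begin{equation}\label{rate}
\Big\|\sum_nd_nf_n(\tau)\Big\|_\infty\le\frac{C\omega}\tau,\qquad \sum_n\|Q_n(\tau)\|_{L^1}\le\frac{C\omega^2}\tau .
\end{equation}
Moreover,
\begin{equation}\label{gauss}
\sum_{n\le L}\|f_n(t)-\nu_n(t)H_{d_nt}\|_{L^1}\le C\omega^2\ell .
\end{equation}
\end{Lemma}

\begin{pf}
By Theorem \ref{growth}(i), half of the mass lies in sizes below $C\log t$. This gives the lower bound on $\cN$. For the upper bound, we take $2^J$ of order $\log t$ and use (\ref{s2}) in
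$$\cN\le\sum_{j\le J}2^{-j}M_{2^{j+1}}+2^{-J}M .$$
Since $\log t'\sim\log t$, we also have $\cN\le C\omega$ on $[t'/2,t]$. Lemma \ref{point}, with $k=0$, $\alpha=1$ and $t_0=\tau/2$, gives the first bound in (\ref{rate}). The second follows from
$$\sum_n(Q_n^++Q_n^-)=3\kappa\Big(\sum_nf_n\Big)\Big(\sum_nd_nf_n\Big).$$

By (\ref{duh}) and (\ref{rate}), both $\sum_n\|f_n(t)-S_{d_n(t-t')}f_n(t')\|_{L^1}$ and $\sum_n|\nu_n(t)-\nu_n(t')|$ are at most $C\omega^2\ell$. For $n\le L$,
$$\|H_{d_n(t-t')}(\cdot-y)-H_{d_nt}\|_{L^1}\le C\big(|y|(L^b/t)^{1/2}+t'/t\big).$$
Lemma \ref{basic}(iii) and the choice of $t'$ give
\begin{equation}\label{pointlike}
(L^b/t)^{1/2}\int|y|\rho(t',y)\,dy\le C/L .
\end{equation}
Hence $\sum_{n\le L}\|S_{d_n(t-t')}f_n(t')-\nu_n(t')H_{d_nt}\|_{L^1}\le C/L$, and (\ref{gauss}) follows.
\end{pf}

\begin{Lemma}\label{overlap}
Let $0\le h_n\le1$ and $\Psi=\sum_nh_n\nu_n$. As $t\to\infty$, uniformly with respect to $(h_n)$,
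$$\sum_{n,m}h_nh_m(d_n+d_m)\int f_n(t)f_m(t)\,dx=\frac{\Psi(t)^2}{4\pi t}+O\Big(\frac{\omega^3\ell}t\Big).$$
\end{Lemma}

\begin{pf}
We have $d_n+d_m\le2d_n$ for $n\le m$, and $\sum_{m>L}\nu_m\le M/L$. By (\ref{rate}), the pairs with $\max(n,m)>L$ thus contribute at most $C\omega/(Lt)$, which is negligible since $1/L\le\omega^3\ell$.

For $\tau\in[t',t]$, put $v_n(\tau)=S_{d_n(t-\tau)}f_n(\tau)$ and
$$\Theta(\tau)=\sum_{n,m\le L}h_nh_m(d_n+d_m)\int v_n(\tau)v_m(\tau)\,dx .$$
We must estimate $\Theta(t)$. The functions $v_n$ are bounded, and $\partial_\tau v_n=S_{d_n(t-\tau)}Q_n$ in $L^1$. Hence
$$|\Theta'(\tau)|\le2\sum_{n\le L}\|Q_n(\tau)\|_{L^1}\sum_{m\le L}(d_n+d_m)\|S_{(d_n+d_m)(t-\tau)}f_m(\tau)\|_\infty .$$
The inner sum is at most $\cN(\tau)/(4\pi(t-\tau))$. It is also at most $2d_1\sum_{m\le L}\|f_m(\tau)\|_\infty\le CL^{1+b}\omega/\tau$, by (\ref{rate}). Therefore
$$|\Theta(t)-\Theta(t')|\le C\omega^3\int_{t'}^t\min\Big(\frac1{t-\tau},\frac{L^{1+b}}\tau\Big)\frac{d\tau}\tau\le\frac{C\omega^3\ell}t .$$
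In dimension two, the factor $d_n+d_m$ cancels the normalization of the heat kernel:
$$\Theta(t')=\frac1{4\pi(t-t')}\sum_{n,m\le L}h_nh_m\iint e^{-\frac{|x-y|^2}{4(d_n+d_m)(t-t')}}f_n(t',x)f_m(t',y)\,dx\,dy .$$
The exponential differs from $1$ by at most $C(|x|+|y|)(L^b/t)^{1/2}$. By (\ref{pointlike}), replacing it by $1$ costs at most $C/(Lt)$, and so does replacing $t-t'$ by $t$. Finally, $\sum_{n\le L}h_n\nu_n(t')=\Psi(t)+O(\omega^2\ell)$ and $\Psi(t)\le C\omega$. So the square of this sum is $\Psi(t)^2+O(\omega^3\ell)$.
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{plane}]
The spatial statement follows from (\ref{gauss}). Indeed, the sizes $n<A\log t$ contribute at most $CA\,\omega^2\ell\log t$, which tends to $0$. By Theorem \ref{growth}(i), the other sizes contribute at most $o(1)+C/A$.

For the sizes, we use the Laplace transform, as in the homogeneous case \cite{MP}. Let $h_n=1-e^{-qn}$ with $q\in(0,\infty]$, so that $h_{n+m}-h_n-h_m=-h_nh_m$. Lemma \ref{basic}(i) allows us to sum the equations with these bounded weights. With Lemma \ref{overlap}, we obtain, uniformly in $q$,
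\begin{equation}\label{ode}
\Psi'(t)=-\frac{\kappa\,\Psi(t)^2}{8\pi t}+O\Big(\frac{(\log\log t)^4}{t\log^3t}\Big).
\end{equation}
For $q=\infty$ we have $\Psi=\cN\ge c/\log t$. Hence $(1/\cN)'=(1+o(1))\kappa/(8\pi t)$, and $\cN(t)\sim8\pi/(\kappa\log t)=M/s(t)$.

Now fix $z>0$ and $\eps\in(0,1)$. For large $t$, take $q=z/s(t)$ and put $Y(u)=s(t)\Psi(t^u)$ for $u\in[\eps,1]$. By (\ref{ode}),
$$Y'=-Y^2/M+o(1)\qquad\text{uniformly on }[\eps,1],\text{ as }t\to\infty .$$
Since $qn(1-qn)_+\le h_n\le qn$, we have $z(M-T_{1/q}(t^\eps))\le Y(\eps)\le zM$. By (\ref{TL}) and the bound $I(t^\eps)\le C\eps\log t$, valid for large $t$, we get $T_{1/q}(t^\eps)\le o(1)+Cz\eps$. We solve the differential equation, let $t\to\infty$, and then let $\eps\to0$. This gives $Y(1)\to zM/(1+z)$. Together with $s(t)\cN(t)\to M$, it yields
$$\frac1{\cN(t)}\sum_ne^{-zn/s(t)}\nu_n(t)\longrightarrow\frac1{1+z}\qquad\text{for all }z>0 .$$
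The limit is the Laplace transform of $e^{-y}dy$, which ends the proof.
\end{pf}

\end{document}
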